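# A Proof of Chimera Self-Emergence in Oscillator Chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that chimera states emerge from unprepared initial conditions in the Ott–Antonsen equation for a ring of nonlocally and nonlinearly coupled oscillators. The ring is short, the phase shift is steep, and the frequency distribution is an arbitrarily narrow Lorentzian. Almost every small perturbation of the unstable homogeneous state then converges to a stable stationary chimera. For a suitable phase shift, so does almost every state whose local order parameter lies below a prescribed bound smaller than one. For identical oscillators we construct chimeras explicitly and prove their spectral stability.

---

A ring of nonlocally coupled oscillators can split into a frequency-locked domain and a drifting one, although all sites obey the same law. Such *chimeras* were found by Kuramoto and Battogtokh [1] and analyzed by Abrams and Strogatz [2]. In the original setting they compete with stable synchrony and have to be prepared. Bordyugov, Pikovsky and Rosenblum [3] destabilized synchrony with the amplitude-dependent phase shift of [4]. They computed the instability of the remaining homogeneous state and observed numerically that a stable chimera then develops by itself.

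Stationary and breathing chimeras of this medium were explored further in [5]. Convergence to chimeras from random initial data was also observed under global feedback on the phase lag [6] and for sign-changing kernels [7]. The structure of the linearized spectrum is known [8]. Recent work on noisy rings gives the thresholds and the cubic amplitude equation for the loss of homogeneity [9,10]. The analytical results among these are local. To our knowledge, none shows that a solution starting far from a chimera converges to it.

In this Letter we prove such convergence. We work near global coupling, a limit used for stationary states in [2,11]. There the Ott–Antonsen (OA) equation [12,13] turns into a relative of the field equation for quadratic integrate-and-fire neurons [14]. The new point is that a steep phase shift acts in this limit as a positive nonlocal friction. The friction excludes oscillatory instabilities, and it makes an energy decrease along the whole path from the homogeneous state to the chimera.

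We rescale a ring of length $L$ to $x\in[-\pi,\pi]$ and denote spatial averages by $\langle\cdot\rangle$. The natural frequencies have the same centered Lorentzian distribution of half-width $\gamma\ge0$ at every point. The local order parameter, a continuous function with $|z|\le1$, obeys
$$
\partial_t z=-\gamma z+\tfrac12\left(Z-z^2Z^*\right),\qquad Z=e^{i\beta(|B|)}B,\qquad B=Gz. \tag{1}
$$
As in [3], $G$ is convolution with the normalized kernel proportional to $e^{-L|x|/2\pi}$. We take
$$
\beta(b)=\frac\pi2+S\big(\beta_1(b^2-r_0^2)\big),\qquad S(s)=s\quad\text{or}\quad S(s)=\tanh s. \tag{2}
$$
The first choice is exactly the quadratic law of [3], and the second is its saturating version. We write the parameters as
$$
L=2\pi^2\varepsilon,\qquad r_0=e^{-2\varepsilon m},\qquad \beta_1=\frac{\kappa}{2\varepsilon},\qquad \gamma=2\varepsilon^2\Gamma. \tag{3}
$$

For $\gamma=0$, the homogeneous state $|z|=r_0$ is unstable when the first Fourier multiplier of $G$ exceeds $(1-r_0^2)/(1+r_0^2)$ [3]. As $\varepsilon\to0$, this condition becomes $m<1$. For $S=\tanh$ the other two homogeneous states, $z=0$ and $|z|=1$, are unstable too, because $\cos\beta(0)>0>\cos\beta(1)$.

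We call a solution *stationary* if it rotates rigidly at some frequency $\Delta$. An oscillator is then locked if its natural frequency differs from $\Delta$ by less than $b=|B|$. For the states found below, the locked fraction at $x$ is therefore
$$
\frac12-\frac1\pi\arctan\frac{\eta(x)}{\Gamma}+O(\varepsilon^2),\qquad \eta=\frac{\Delta-b}{2\varepsilon^2}. \tag{4}
$$
For $\gamma=0$, a chimera is a stationary state in which $\eta$ changes sign. For $\gamma>0$, a *$\vartheta$-chimera* has locked fraction above $1-\vartheta$ on one arc and below $\vartheta$ on another. Our arcs will have lengths bounded below in terms of $m$ alone.

*Stable* means exponentially stable in the supremum norm, up to translations and phase rotations. *Almost every state* means every state outside a countable union of $C^1$ hypersurfaces. Such a union is null for every nondegenerate Gaussian measure.

**Theorem 1.** *For almost every $m\in(0,1)$ and all $\vartheta>0$, $r_*<1$, the following holds if one takes $\Gamma>0$ small enough, then $\kappa$ large enough, and then $\varepsilon$ small enough.*

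*(a) For both laws (2), the homogeneous stationary state with $|z|=r_0+O(\varepsilon^2)$ is unstable. It has an open neighborhood $\mathcal U$ in which almost every initial state converges to a stable $\vartheta$-chimera. There are finitely many of these limits up to symmetry.*

*(b) For $S=\tanh$, the set $\mathcal U$ can be chosen to contain every nonzero homogeneous state. It then also contains the nearly incoherent state $s\zeta$ whenever $\langle\zeta\rangle\neq0$ and $0<s<s_0(\zeta)$.*

*(c) The saturating law can be modified smoothly, away from $b=r_0$, so that almost every initial state with $\max|z|\le r_*$ converges to a stable $\vartheta$-chimera.*

*Every $m\in(\pi^2/36,\pi^2/24)$ is admissible, and for these values the limiting chimera is unique up to symmetry.*

**Theorem 2.** *Let $\gamma=0$, $\kappa>0$, $0<a<\pi/2$, and*
$$
m=\frac{16a^3}{9\pi I^3},\qquad I=\int_0^1\frac{ds}{\sqrt{1-s^{3/2}}}. \tag{5}
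$$
*For both laws (2) and all small $\varepsilon$, Eq. (1) has a chimera with a single drifting arc, whose length tends to $2a$, and with $|z|=1$ elsewhere. Its linearization has no spectrum in $\operatorname{Re}\lambda>0$.*

Since $I>\pi/2$, we have $m<1$ in (5). These chimeras therefore lie in the range where the homogeneous state is unstable.

Both proofs start from an exact change of variables. We have $G=\langle\cdot\rangle+\varepsilon J_\varepsilon$, where the kernel of $J_\varepsilon$ has zero mean and is smooth in $(\varepsilon,|x|)$. Thus $J_\varepsilon=J+O(\varepsilon)$ as an operator gaining two derivatives, and $J$ has kernel $\pi/4-|x|/2$. Its Fourier multipliers are $2/n^2$ for odd $n$ and zero for even $n$. Hence $J\rho$ changes sign under $x\mapsto x+\pi$, and
$$
-(J\rho)''=\rho(x)-\rho(x+\pi),\qquad [\rho]^2:=\langle\rho^*J\rho\rangle=\frac1{2\pi}\int_{-\pi/2}^{\pi/2}|(J\rho)'|^2dx. \tag{6}
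$$

Choose a real reference phase $\chi(t)$ and put
$$
z^*=e^{-i\chi+2i\varepsilon W},\qquad B=be^{i(\chi+\psi)},\qquad d=\frac{\psi+\beta(b)-\pi/2}{2\varepsilon},\qquad w=W+d=U+iR.
$$
With $\tau=\varepsilon t$ and $\eta=(\chi_t-b)/2\varepsilon^2$, Eq. (1) becomes
$$
\partial_\tau W=\frac{b}{\varepsilon^2}\sin^2(\varepsilon w)+\eta+i\Gamma,\qquad be^{-i\psi}=Ge^{2i\varepsilon W}. \tag{7}
$$

We shall see that, as $\varepsilon\to0$, the stationary states are governed by
$$
\eta=c+JR,\qquad R=f_\Gamma(\eta):=\operatorname{Re}\sqrt{\eta+i\Gamma},\qquad \langle R\rangle=m, \tag{8}
$$
with an unknown constant $c$. We call a solution *nondegenerate* if the problem
$$
v=\text{const}+J\big(f_\Gamma'(\eta)v\big),\qquad \langle f_\Gamma'(\eta)v\rangle=0 \tag{9}
$$
is solved only by multiples of $\eta'$. For $\Gamma>0$ the inverse of $f_\Gamma$ is $\phi(R)=R^2-\Gamma^2/4R^2$, and we set
$$
\mathcal H[\rho]=\langle\phi'(R)|\rho|^2\rangle-[\rho]^2\qquad\text{for }\langle\rho\rangle=0.
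$$

**Lemma 1.** *(i) For $\Gamma=0$ and $m$ as in (5), Eq. (8) has an even nondegenerate solution that is positive exactly on $(-a,a)$ and has simple zeros. It satisfies*
$$
\int_{-a}^a\frac{|h|^2}{2R}\,dx\le\int_{-a}^a|h'|^2dx\qquad\text{whenever}\quad\int_{-a}^a\frac{h}{R}\,dx=0. \tag{10}
$$

*(ii) For $\Gamma=0$ and $\pi^2/36<m<\pi^2/24$, this is the only nonconstant solution up to translation.*

*(iii) For almost every $m\in(0,1)$, including those in (ii), and all small $\Gamma>0$, there are finitely many solutions up to translation, and all are nondegenerate. As $\Gamma\to0$, those with $\mathcal H\ge0$ approach sign-changing solutions of the problem with $\Gamma=0$.*

*Proof.* As in [15], we reduce the problem to an ordinary differential equation. By (6), $u=\eta-c$ satisfies
$$
u''+g(u,c)=0,\qquad g=f_\Gamma(c+u)-f_\Gamma(c-u),\qquad u(x+\pi)=-u(x).
$$
The force $g$ is odd and nondecreasing in $u$. A nonconstant solution is therefore a symmetric oscillation of minimal period $2\pi/n$ with $n$ odd. We place a maximum at $x=0$, which makes $u$ even.

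(i) Take $\Gamma=0$, $n=1$ and $c<0$. Then $\eta''=-\sqrt\eta$ on $(-a,a)$, $\eta$ is linear on $(a,\pi-a)$, and $\eta(\pi-x)=2c-\eta(x)$. The first integral $\eta'^2=\frac43(\eta(0)^{3/2}-\eta^{3/2})$ gives
$$
a=\tfrac{\sqrt3}{2}I\,\eta(0)^{1/4},\qquad \pi m=|\eta'(a)|=\tfrac2{\sqrt3}\eta(0)^{3/4},
$$
which is (5). Conversely, every $a<\pi/2$ yields a solution in this way.

Consider the Neumann problem $-h''=\lambda h/2R$ on $(-a,a)$, whose lowest eigenvalue is $0$. The function $\eta'$ solves it with $\lambda=1$ and has one zero, so the next eigenvalue is $1$. This proves (10). Every solution of (9) solves the same Neumann problem with $\lambda=1$, so it is a multiple of $\eta'$.

(ii) The positive part of the kernel of $J$ has integral $\pi^2/8$. Every nonconstant solution thus obeys
$$
R_{\max}^2-R_{\min}^2\le2\max JR\le\tfrac{\pi^2}{4}(R_{\max}-R_{\min}),
$$
and so $m\le\pi^2/4$. The function $n^4\eta(x/n)$ solves (8) with $n^2m$ in place of $m$. Hence $n\ge3$ forces $m\le\pi^2/36$.

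Now let $n=1$ and $c\ge0$, and put $\tilde R(x)=R(x)+R(x+\pi)$. On $(0,\pi/2)$ we have $u>0$ and $-u''\ge u/\tilde R$. Take $h=\pi^2/4-x^2$ and integrate over this interval. Picone's and Schwarz's inequalities give
$$
\int h'^2\ge\int\frac{-u''}{u}h^2\ge\int\frac{h^2}{\tilde R}\ge\frac{(\int h)^2}{\pi m},
$$
that is, $m\ge\pi^2/24$. Only the family (i) remains. It covers the stated interval because its endpoint $a=\pi/2$ has $c=0$.

(iii) We have $|f_\Gamma'(\eta)|\le\frac12|\eta|^{-1/2}$. Near a function with only simple zeros, $\eta\mapsto f_\Gamma(\eta)$ is therefore a $C^1$ map from $C^1$ to $L^{3/2}$. The map and its derivative are continuous in $\Gamma\ge0$, and $J:L^{3/2}\to C^1$ is compact.

Let $\Gamma=0$. A multiple zero requires $\max u=c>0$. By scaling, this fixes one value of $m$ for each $n$. The constant solution is degenerate only for $m=1/n^2$. We discard these values.

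At any other even nonconstant solution, the map $\eta\mapsto\eta-\langle\eta\rangle-Jf_0(\eta)$ into mean-free even functions has Fredholm index one. An element $k+h$ of its linearized kernel, with $k$ constant and $\langle h\rangle=0$, satisfies
$$
h''+g_uh+g_ck=0,\qquad h'(0)=0,\qquad h(\pi/2)=0.
$$
The first two conditions define a two-dimensional space. It contains the scaling mode $(h,k)=(4u-xu',4c)$, which violates the third. So the kernel is one-dimensional, the derivative is onto, and the solutions form a $C^1$ curve.

By Sard's theorem, almost every $m$ is a regular value of $\langle R\rangle$ on this curve. For such $m$, Eq. (9) has no nonzero even solution. Its odd solutions satisfy $h''+g_uh=0$ and $h(0)=0$, so they are multiples of $\eta'$.

For $0\le\Gamma\le1$ all solutions are bounded in $C^2$, because $|\eta'|\le\pi m$ and $R=m$ somewhere. Compactness and the implicit function theorem now give finiteness and nondegeneracy for small $\Gamma$. If the limit of a solution does not change sign, it is strictly positive. In that case
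$$
\mathcal H[\cos x]+\mathcal H[\sin x]=\langle\phi'(R)\rangle-2\longrightarrow2m-2<0.\qquad\blacksquare
$$

We now treat identical oscillators and prove Theorem 2. We seek an even stationary solution of (7) with
$$
\chi=\Delta t,\qquad \Delta=r_0+2\varepsilon^2\Delta_1,\qquad \psi=-2\varepsilon^2q,\qquad\langle q\rangle=0.
$$
The first equation in (7) is solved by $\sin\varepsilon w=i\varepsilon\sqrt{\eta/b}$, where $\sqrt\eta=i\sqrt{|\eta|}$ for $\eta<0$. This gives $|z|=1$ for $\eta\le0$ and $|z|<1$ for $\eta>0$. It also gives $W=i\sqrt\eta+\kappa(\eta-\Delta_1)+O(\varepsilon)$.

The mean and the mean-free part of the second equation are
$$
\langle W\rangle=im+O(\varepsilon),\qquad q+i(\eta-\langle\eta\rangle)=JW+O(\varepsilon).
$$
At $\varepsilon=0$ their imaginary parts are (8), and their real parts then determine $\Delta_1$ and $q$ linearly. The remainders are small together with their derivatives, in the spaces used for Lemma 1. The implicit function theorem therefore continues the solution of Lemma 1(i) to small $\varepsilon$. Since $W$ converges uniformly, $\eta$ and $q$ converge in $C^2$.

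To linearize, we perturb $\eta$ by $v$, $w$ by $\omega=\sigma+i\rho$, and $\psi$ by $-2\varepsilon(\theta+\varepsilon p)$. Here $\theta$ is independent of $x$ and $\langle p\rangle=0$. Put $\kappa_\varepsilon=\varepsilon\beta'(b)=\kappa+O(\varepsilon)$. The perturbation of $W$ is $\tilde W=\omega+\theta+\varepsilon p+\kappa_\varepsilon v$, and (7) gives
$$
\partial_\tau\omega=\mu\omega+F,\qquad F=\frac\Delta b\,v-\partial_\tau(\theta+\varepsilon p+\kappa_\varepsilon v), \tag{11}
$$
$$
e^{-i\psi}(b\theta+\varepsilon bp+i\varepsilon v)=G\big(e^{2i\varepsilon W}\tilde W\big). \tag{12}
$$
We used $\cos2\varepsilon w=\Delta/b$. The coefficient $\mu=(b/\varepsilon)\sin2\varepsilon w$ equals $i\nu$ on the drifting arc and $-\nu$ on the locked one, where $\nu=\sqrt{2|\eta|(b+\Delta)}$.

As in [8], the linearization is multiplication by $\mu$ plus a compact operator. Any spectrum in $\operatorname{Re}\lambda>0$ thus consists of eigenvalues. We split (11) and (12) into real and imaginary parts, and then seek complex solutions proportional to $e^{\lambda\tau}$ with $\operatorname{Re}\lambda>0$ and $\operatorname{Im}\lambda\ge0$. Equation (11) yields
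$$
\rho=M_\lambda F,\qquad\sigma=N_\lambda F,\qquad N_\lambda+iM_\lambda=\frac1{\lambda-\mu},\qquad N_\lambda-iM_\lambda=\frac1{\lambda-\mu^*}. \tag{13}
$$
In particular, $M_\lambda=\nu/(\lambda^2+\nu^2)$ on the drifting arc and $M_\lambda=0$ elsewhere. We exclude large, moderate and small $\lambda$ in turn.

First let $\iota=\varepsilon+1/|\lambda|$ be small, and use supremum norms. By (11),
$$
(\partial_\tau-\mu)\tilde W=\frac\Delta bv-\mu(\theta+\varepsilon p+\kappa_\varepsilon v),
$$
so $\tilde W=O\big((|\theta|+\|p\|+\|v\|)/|\lambda|\big)$. The mean-free part of (12) and the real part of its mean give
$$
|\theta|+\|p\|+\|v-\langle v\rangle\|\le C\iota|\langle v\rangle|.
$$
We may normalize $\langle v\rangle=1$. Then $F=-\kappa\lambda(1+O(\iota))$ and $\langle\rho\rangle=-(2m\kappa/\lambda)(1+O(\iota))$. The imaginary part of the mean of (12) reads $\langle\rho\rangle=\varepsilon(1+O(\iota))$. Hence $\varepsilon\lambda=-2m\kappa(1+O(\iota))$, contrary to $\operatorname{Re}\lambda>0$. Unstable eigenvalues are therefore bounded uniformly in $\varepsilon$.

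For bounded $\lambda$ we measure $\rho,\sigma$ in $H^{-1}$ and $F,v,p$ in $H^1$. The terms with $\theta$ cancel in (12). The factor $e^{2i\varepsilon W}$ is not smooth at the ends of the arc, but (11) gives
$$
e^{2i\varepsilon W}\omega=b^{-1}e^{-2i\varepsilon d}\big(\Delta\omega+i\varepsilon(\partial_\tau\omega-F)\big),
$$
whose coefficients are bounded in $C^2$. Thus (12) becomes
$$
\langle\omega+\kappa v\rangle=O(\varepsilon),\qquad p+i(v-\langle v\rangle)=J(\omega+\kappa v)+O(\varepsilon).
$$
Solving for $v,p$ and inserting the result in $F$, we obtain
$$
F=(1-\kappa\lambda)J\rho+k+O(\varepsilon),\qquad\langle\rho\rangle=O(\varepsilon), \tag{14}
$$
where $k$ is a constant. Each remainder is $\varepsilon$ times a uniformly bounded linear map of $(\rho,\sigma,F)$ that is polynomial in $\lambda$.

All these quantities are controlled by $[\rho]$. The drifting arc is disjoint from its antipode, so (6) gives $\|\rho\|_{H^{-1}}\le C[\rho]$. Next, $\sigma=i\rho+F/(\lambda-\mu^*)$, where $|\lambda-\mu^*|\ge\nu$ and $1/\nu$ is bounded in $L^1$. Hence $\|\sigma\|_{H^{-1}}\le C([\rho]+\|F\|_{H^1})$. Finally, testing $F=(\lambda^2+\nu^2)\rho/\nu$ against a fixed bump function inside the arc bounds $k$. Together with (14), these estimates give $|k|+\|F\|_{H^1}\le C[\rho]$. In particular, $[\rho]\ne0$ for an eigenfunction.

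Pairing (14) with $\rho^*$ gives
$$
\lambda^2\langle|\rho|^2/\nu\rangle+\kappa\lambda[\rho]^2+\langle\nu|\rho|^2\rangle-[\rho]^2=O(\varepsilon)[\rho]^2. \tag{15}
$$
Let $h$ be $J\rho$ minus the constant required in (10). We have $[\rho]^2=\langle\rho^*h\rangle+O(\varepsilon)[\rho]^2$, and the weight $1/\nu$ on the drifting arc converges in $L^1$ to the weight in (10). Schwarz's inequality, (10) and (6) then give $\langle\nu|\rho|^2\rangle\ge(1-o(1))[\rho]^2$. Multiplying (15) by $\lambda^*/|\lambda|$ and taking real parts, we find $\kappa|\lambda|\le o(1)$.

It remains to exclude eigenvalues that tend to zero with $\varepsilon$. Uniformly as $(\lambda,\varepsilon)\to0$, we have in $H^{-1}$
$$
M_\lambda=M_0-\lambda\big(\mathcal D+o(1)\big),\qquad N_\lambda=N_0+O(\lambda),\qquad \mathcal D=\frac{\pi\,(\delta_a+\delta_{-a})}{4|\eta'(a)|}, \tag{16}
$$
where $M_0,N_0$ are taken at the same $\varepsilon$.

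Only the ends of the arc need attention in proving (16). Near each end, $\mu^2$ is a $C^2$ coordinate. With $j=|dx/d\mu^2|$ and a test function $h\in H^1$ supported there,
$$
\frac1\lambda\int h\Big(\frac1{\lambda-\mu}+\frac1\mu\Big)dx=2\int\frac{hj\,d\mu}{\lambda-\mu}.
$$
The contour descends the imaginary axis to $0$ and continues along the negative real axis. The density is uniformly $\frac12$-Hölder, including at the corner. By the Plemelj–Privalov theorem [16], such a Cauchy integral is uniformly Hölder in $\lambda$ up to the contour from either side. The same holds for $\mu^*$. We may thus compute the limit along $\lambda>0$, where the $M$-component is $-2\int hj\lambda\,d\nu/(\lambda^2+\nu^2)\to-\pi hj|_{\nu=0}$. This proves (16).

Suppose now that there is a sequence of such eigenvalues. We may take $F$ even or odd, with $\|F\|_{H^1}=1$. By (14), (16) and the compactness of $Jf_0'(\eta)$, a subsequence converges to a nonzero solution of (9). Lemma 1(i) excludes even $F$ and shows that odd $F$ tend to a multiple of $\eta'$.

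For odd $F$ we have $k=0$, and (14) takes the form $\mathcal A_\varepsilon(\lambda)F=0$ with
$$
\mathcal A_\varepsilon(\lambda)=\mathcal A_\varepsilon(0)+\lambda\big(\kappa Jf_0'(\eta)+J\mathcal D+o(1)\big).
$$
The translation mode lies in the kernel of $\mathcal A_\varepsilon(0)$, which has Fredholm index zero. Hence $\mathcal A_\varepsilon(0)$ has a left null functional. Suitably normalized, it converges to $\langle R'\,\cdot\,\rangle$, the left null functional of $1-Jf_0'(\eta)$. We apply it to the equation, divide by $\lambda$, and pass to the limit using $JR'=\eta'$. The result is
$$
\kappa[R']^2+\langle\mathcal D\,\eta'^2\rangle=0.
$$
Both terms are positive. This contradiction proves Theorem 2. $\blacksquare$

We turn to the nonlinear dynamics for $\Gamma>0$ and to Theorem 1. Fix $m$ and $\Gamma$ as in Lemma 1(iii). We use two standard facts about smooth differential equations in Banach spaces [17].

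(I) Let $y_t=Y(y)+\varepsilon Y_1(y,X,\varepsilon)$ and $X_t=\varepsilon X_1(y,X,\varepsilon)$, where $y$ is scalar, $Y(m)=0>Y'(m)$, and $Y_1,X_1$ are bounded with their derivatives. For small $\varepsilon$ there is an invariant graph $y=m+O(\varepsilon)$, of class $C^3$ in $(X,\varepsilon)$. Each orbit with $|y-m|$ small approaches exponentially an orbit on the graph whose initial $X$ is $O(\varepsilon)$-close.

(II) A compact manifold of equilibria is *normally hyperbolic* if its tangent space is the generalized kernel of the linearization and the remaining spectrum stays away from the imaginary axis. It then has $C^1$ local stable and unstable manifolds, which vary continuously under $C^1$ perturbations. An orbit that stays near it lies on the stable manifold and converges exponentially to an equilibrium. An orbit that starts very close and leaves does so near the unstable manifold.

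Fix $\chi$ by requiring $\langle\operatorname{Re}W\rangle=0$, and let $y=\langle R\rangle$. The second equation in (7) gives $\psi=O(\varepsilon^2)$ and $b=1-2\varepsilon y-2\varepsilon^2(JR+\text{const})+O(\varepsilon^3)$. Therefore
$$
2\varepsilon d=S-2\varepsilon(\kappa S'JR+\text{const})+O(\varepsilon^2),
$$
with $S$ and $S'$ evaluated at $2\kappa(m-y)$. Real terms independent of $x$ are absorbed by $\chi_t$, and (7) becomes
$$
\partial_tW=(W-\kappa S'JR)\sin S+O(\varepsilon).
$$
The right side is smooth down to $\varepsilon=0$. We substitute
$$
W=\frac ym\big(X-\ell(y)J\operatorname{Im}X\big),\qquad\ell'(y)=\frac{\kappa S'}y,\qquad\ell(m)=0,\qquad\langle X\rangle=im.
$$
This gives the form (I) with $Y=y\sin S$ and $Y'(m)=-2\kappa m$. The required bounds are obtained by smoothly truncating the values $X(x)$ outside a disc, chosen large enough to contain all orbits used below. The truncation respects translations and reflections.

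On the invariant graph, $d=\text{const}-\kappa JR+O(\varepsilon)$. In the time $\tau$, the reduced vector field thus converges in $C^1$ to that of
$$
\partial_\tau w=w^2+\xi+i\Gamma,\qquad\xi=c(\tau)+J(R-\kappa\,\partial_\tau R),\qquad\langle R\rangle=m, \tag{17}
$$
where $c(\tau)$ enforces the constraint. The equilibria with $R>0$ are the solutions of (8), with $\xi=\eta$.

Put $P=\partial_\tau R=2UR+\Gamma$ and $Q=\partial_\tau P$. Eliminating $U$ gives
$$
\frac{Q}{2R}+\frac{\Gamma P}{R^2}-\frac{3P^2}{4R^2}+\phi(R)=\xi. \tag{18}
$$
We multiply by $P$ and average, using $\langle P\rangle=0$. This yields
$$
E=\Big\langle\frac{P^2+\Gamma^2}{4R}+\frac{R^3}3\Big\rangle-\frac{[R]^2}2,\qquad
\frac{dE}{d\tau}=-\Big\langle\Big(\Gamma-\frac P2\Big)\frac{P^2}{R^2}\Big\rangle-\kappa[P]^2. \tag{19}
$$
Thus $E$ decreases as long as $P<2\Gamma$ pointwise. The main step is to show that strong friction preserves this inequality.

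**Lemma 2.** *For large $\kappa$, every nonstationary orbit of (17) that tends to one of these equilibria as $\tau\to-\infty$ is global and bounded. As $\tau\to+\infty$, it approaches the set of translates of an equilibrium of lower energy.*

*Proof.* We begin with a pointwise fact. Suppose that $|\xi|\le C_1$ and $R>0$ on $[\tau-1,\tau]$. The function $V=\exp(-\int w\,d\tau)$ satisfies $V_{\tau\tau}=-(\xi+i\Gamma)V$ and $(R|V|^2)_\tau=\Gamma|V|^2$. Since the linear equation has bounded coefficients,
$$
R|V|^2\ge\Gamma\int_{\tau-1}^\tau|V|^2\ge c_1\big(|V|^2+|V_\tau|^2\big).
$$
So $w(\tau)$ lies in the compact set $K=\{R\ge c_1(1+|w|^2)\}$, which depends only on $C_1$ and $\Gamma$.

Next we fix constants independently of $\kappa$. For $R>0$ we have $[R]^2\le\pi^2/2$, and hence $E\ge-\pi^2/4$. Let $E_*$ be $\pi^2/4$ plus the largest energy of an equilibrium. By (6), the bound $\kappa[P]\le2\sqrt{E_*}$ implies bounds on $\|\xi_x\|_{L^2}$ and on the oscillation of $\xi$ that depend only on $E_*$. Let $C_1$ be this oscillation bound plus $\max(|\phi(m/2)|,|\phi(2m)|)$. All equilibria then take values in $K$. Let $K'$ be a compact neighborhood of $K$ in the upper half-plane.

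Assume that on $(-\infty,\tau_0]$
$$
w\in K',\qquad\|P\|_\infty\le p_0, \tag{20}
$$
where $p_0\le\Gamma$ is chosen below. This holds for sufficiently negative $\tau_0$. By (19), $\int_{-\infty}^{\tau_0}[P]^2d\tau\le E_*/\kappa$.

Differentiating (18) gives
$$
\frac{Q_\tau}{2R}+\frac{\Gamma Q}{R^2}+\phi'(R)P+\kappa JQ-JP=c_\tau+O\big(P^2+|PQ|\big).
$$
We multiply by the mean-free function $P+AQ$, with a constant $A$, and average. For
$$
E_1=\frac\kappa2[P]^2+\Big\langle\frac{PQ}{2R}+\frac{\Gamma P^2}{2R^2}+\frac{AQ^2}{4R}+\frac{A\phi'P^2}2\Big\rangle
$$
we obtain
$$
\frac{dE_1}{d\tau}\le-\Big\langle\phi'P^2+\Big(\frac{A\Gamma}{R^2}-\frac1{2R}\Big)Q^2\Big\rangle+Cp_0\langle P^2+Q^2\rangle+\Big(1+\frac A{4\kappa}\Big)[P]^2.
$$
Here we used $\langle QJP\rangle-\kappa[Q]^2\le[P]^2/4\kappa$, and $C$ does not depend on $\kappa$.

Choose $A$ so that the quadratic form averaged in $E_1$ and the first one in this inequality are positive definite on $K'$. Then choose $p_0$ so that the error term is absorbed. For $\kappa\ge A$ we get $dE_1/d\tau\le2[P]^2$. Since $E_1(-\infty)=0$, it follows that $E_1\le2E_*/\kappa$, and so
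$$
\kappa[P]\le2\sqrt{E_*},\qquad\langle P^2+Q^2\rangle\le C/\kappa. \tag{21}
$$

By (18) and (21), $\xi-\phi(R)=O(\kappa^{-1/2})$ in $L^2$. As $f_\Gamma$ is Lipschitz, $\langle f_\Gamma(\xi)\rangle=m+O(\kappa^{-1/2})$. For large $\kappa$, the function $\xi$ therefore takes a value in $[\phi(m/2),\phi(2m)]$ at each time. Hence $|\xi|\le C_1$ and $w\in K$.

To improve the bound on $P$, compare two sites $x_1,x_2$ in the hyperbolic geometry of the half-plane (cf. [18]). For $h=|w_1-w_2|/\sqrt{R_1R_2}$, Eq. (17) gives
$$
\partial_\tau h\le-\frac\Gamma2\Big(\frac1{R_1}+\frac1{R_2}\Big)h+\frac{|\xi_1-\xi_2|}{\sqrt{R_1R_2}}. \tag{22}
$$
We have $|\xi_1-\xi_2|\le C|x_1-x_2|^{1/2}$. Integrating from $-\infty$ shows that $w$, and hence $P$, is bounded in $C^{1/2}$ uniformly in $\kappa$. Interpolation with (21) gives $\|P\|_\infty\le C\kappa^{-1/4}<p_0$.

Both conditions in (20) have been strictly improved, so they hold for all time. The Hölder bound makes the orbit precompact. By (19) and LaSalle's principle, its limit set is a connected set of equilibria of lower energy. Lemma 1(iii) completes the proof. $\blacksquare$

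We can now prove part (a). The linearization of (17) at an equilibrium is multiplication by $2w$, whose real part is $-\Gamma/R<0$, plus a compact operator. Its eigenvalues satisfy
$$
\Big(\frac{\lambda^2}{2R}+\lambda\Big(\frac\Gamma{R^2}+\kappa J\Big)+\phi'(R)-J\Big)\rho=\text{const},\qquad\langle\rho\rangle=0.
$$
The coefficients of $\lambda^2$ and $\lambda$ are positive definite. Pairing with $\rho^*$ excludes nonzero imaginary eigenvalues and Jordan blocks at zero. It also excludes $\operatorname{Re}\lambda>0$ when $\mathcal H\ge0$. If $\mathcal H$ has a negative direction, the lowest eigenvalue of this symmetric pencil crosses zero at some $\lambda>0$.

By nondegeneracy, each family of translates is thus normally hyperbolic, and it is stable exactly when $\mathcal H\ge0$. The implicit function theorem for even functions continues it to a family of stationary states for small $\varepsilon$, with the same stability. By Lemma 1(iii) and (4), the homogeneous state is unstable, and the stable families are $\vartheta$-chimeras if $\Gamma$ is small.

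We claim that each family has a neighborhood, independent of small $\varepsilon$, from which every reduced orbit converges to one of these stationary states. We use induction on the energy, as is usual for perturbed gradient systems [19]. An orbit that stays near the family converges by (II). One that starts close enough and leaves passes arbitrarily near the compact exit set of the local unstable manifold of (17). By Lemma 2, each point of that set reaches in finite time the neighborhood of a family of lower energy. Compactness and continuous dependence give the same for nearby points and small $\varepsilon$, which proves the claim.

Apply the claim to the homogeneous state and use (I). All nearby solutions of (1) converge to stationary states. Those with an unstable limit lie in the preimages, under integer-time maps, of finitely many local stable manifolds of positive codimension. These maps are local diffeomorphisms, so (a) follows. The uniqueness statement is Lemma 1(ii).

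For (b), the amplitude of a homogeneous solution obeys
$$
r_t=r\big(\tfrac12(1-r^2)\cos\beta(r)-\gamma\big). \tag{23}
$$
Let $S=\tanh$ and $r=e^{-2\varepsilon y}$. Outside a fixed small neighborhood of $y=m$, the right side points toward $r_0$, because $\gamma=O(\varepsilon^2)$. Inside it, (I) applies. So every nonzero homogeneous state converges to the state in (a), and we enlarge $\mathcal U$ by its preimages under the flow.

Near incoherence, write $z=\langle z\rangle(1+\tilde\zeta)$. The equations for $|\langle z\rangle|^2$ and $\tilde\zeta$ extend smoothly to $\langle z\rangle=0$. There $\tilde\zeta_t=\frac12e^{i\beta(0)}(G-1)\tilde\zeta$, so $\tilde\zeta$ decays exponentially. The origin of this system is a saddle whose unstable manifold consists of the homogeneous states. As $s\to0$, the orbit of $s\zeta$ therefore passes arbitrarily close to a homogeneous state of fixed nonzero amplitude. This proves (b).

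For (c), we make the passage through low amplitudes slow, so that the frequency spread has time to erase the initial profile. Fix $r_1\in(r_*,1)$ and a smooth nondecreasing cutoff $\Theta(b)$ that vanishes exactly for $b\le r_1$ and equals one for $b\ge(1+r_1)/2$. Below $(1+r_1)/2$, define $\beta\in(0,\pi/2)$ by
$$
\cos\beta=(1-\Theta)\frac{2\gamma(1+s)}{1-b^2}+\Theta\cos\beta_{\tanh}, \tag{24}
$$
where $\beta_{\tanh}$ is the saturating law and $s\ge0$ is small. The orbits in (a) have $b=1-O(\varepsilon)$ and are unaffected. Equation (23) now gives $r_t=s\gamma r$ for $r\le r_1$. From any fixed $r_2\in(r_1,r_0)$, a homogeneous solution reaches the neighborhood in (a) in a time bounded independently of $s$.

First take $s=0$ and $\max|z(\cdot,0)|\le r_*$. We use $\Sigma=-\langle\ln(1-|z|^2)\rangle$, a spatial analogue of the Watanabe–Strogatz function [20]. It satisfies
$$
\Sigma_t=\langle\operatorname{Re}z^*Z\rangle-2\gamma\Big\langle\frac{|z|^2}{1-|z|^2}\Big\rangle.
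$$
Put $r=|\langle z\rangle|$ and $D=\langle|z-\langle z\rangle|^2\rangle$. For $|B|\le r_1$, the difference $Z-iB$ is a function of $B$ with $C^2$ norm $O(\varepsilon^2)$. The term $iB$ does not contribute to $\Sigma_t$, since $G$ is symmetric. Expanding in $B-\langle z\rangle=\varepsilon J_\varepsilon z$ gives
$$
\langle\operatorname{Re}z^*Z\rangle=\frac{2\gamma r^2}{1-r^2}+O(\varepsilon^3D).
$$
The geometric series and Jensen's inequality give $\langle|z|^2/(1-|z|^2)\rangle\ge r^2/(1-r^2)+D$. Hence $\Sigma_t\le-\gamma D$ for small $\varepsilon$. Since $\Sigma\ge-\ln(1-r^2)$, the bounds $r\le r_*$ and $|B|<r_1$ persist, and
$$
\int_0^\infty D\,dt\le-\gamma^{-1}\ln(1-r_*^2). \tag{25}
$$

From now on $\varepsilon$ is fixed, and constants may depend on it. The inequality $(1-|z|^2)_t\ge2\gamma|z|^2-(1-|z|^2)$ bounds $1-|z|^2$ away from zero. The calculation behind (22), with $z$ and $1-|z|^2$ in place of $w$ and $R$, gives $h_t\le-\gamma h+C\sqrt D$.

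By (25), one of any $n$ consecutive intervals of length $T$ has $\int D\le C/n$. At its end,
$$
\|z-\langle z\rangle\|_\infty\le C\big(e^{-\gamma T}+\sqrt{T/n}\big).
$$
So every initial state in the ball comes within any prescribed distance of a homogeneous state with $r<r_1$, in a uniformly bounded time. By Gronwall's inequality, this remains true for sufficiently small $s>0$.

At $s=0$, the homogeneous states with $r\le r_1$ are stationary. In the rotating frame, each nonzero Fourier mode of a perturbation is governed by a real $2\times2$ matrix with
$$
\text{trace}=-2(\gamma+r^2\cos\beta)+O(\varepsilon^3)<0,\qquad\det=\tfrac14(1-r^2)^2+O(\varepsilon)>0,
$$
uniformly in the wavenumber. The contribution of $iB$ is traceless. By compactness in $r$ and continuity, there are $r_2>r_1$ and $T_1$ such that the time-$T_1$ map halves $\|z-\langle z\rangle\|_\infty$ whenever this norm is small, $r\le r_2$, and $s$ is small.

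Now fix such an $s>0$. Every orbit from the ball becomes nearly homogeneous, and its inhomogeneity then decays exponentially while $r\le r_2$. If $r$ reaches $r_2$, the orbit follows a homogeneous solution into the neighborhood in (a). Otherwise its limit set is an invariant set of homogeneous states with $r\le r_2$, which by (23) is $\{0\}$. The state $z=0$ is a hyperbolic saddle with growth rate $s\gamma$, so its stable manifold has positive codimension. This proves (c) and Theorem 1. $\blacksquare$

In summary, self-emergence of chimeras holds rigorously in the OA equation. The instability of the homogeneous state ends in a stable chimera for almost every small perturbation. A saturating phase shift extends this to nearly incoherent initial states, and the tailored law (24) extends it to almost every state with $\max|z|\le r_*$.

The results are asymptotic. Locking and drift are sharply separated in our chimeras, but $|z|$ differs from one only by $O(\varepsilon)$, and the case $r_0=0.6$ simulated in [3] is not covered. A steep quadratic law has further stable homogeneous states at smaller amplitudes, which is why (b) and (c) use saturation. Nonlinear attraction for exactly identical oscillators and the turbulent chimeras of long rings are not treated here.

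---

[1] Y. Kuramoto and D. Battogtokh, Nonlinear Phenom. Complex Syst. **5**, 380 (2002).

[2] D. M. Abrams and S. H. Strogatz, Phys. Rev. Lett. **93**, 174102 (2004); Int. J. Bifurcation Chaos **16**, 21 (2006).

[3] G. Bordyugov, A. Pikovsky, and M. Rosenblum, Phys. Rev. E **82**, 035205(R) (2010).

[4] M. Rosenblum and A. Pikovsky, Phys. Rev. Lett. **98**, 064101 (2007).

[5] M. I. Bolotov, L. A. Smirnov, G. V. Osipov, and A. Pikovsky, Pis'ma Zh. Eksp. Teor. Fiz. **106**, 368 (2017); Chaos **28**, 045101 (2018).

[6] J. Sieber, O. E. Omel'chenko, and M. Wolfrum, Phys. Rev. Lett. **112**, 054102 (2014); M. Wolfrum, O. E. Omel'chenko, and J. Sieber, Chaos **25**, 053113 (2015).

[7] J. Xie, E. Knobloch, and H.-C. Kao, Phys. Rev. E **90**, 022919 (2014).

[8] O. E. Omel'chenko, Nonlinearity **26**, 2469 (2013); **31**, R121 (2018).

[9] L. Liu and N. Uchida, arXiv:2610.29269.

[10] L. Liu, arXiv:2612.22114.

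[11] T. Kotwal, X. Jiang, and D. M. Abrams, Phys. Rev. Lett. **119**, 264101 (2017).

[12] E. Ott and T. M. Antonsen, Chaos **18**, 037113 (2008).

[13] C. R. Laing, Chaos **19**, 013113 (2009); Physica D **238**, 1569 (2009).

[14] E. Montbrió, D. Pazó, and A. Roxin, Phys. Rev. X **5**, 021028 (2015); J. M. Esnaola-Acebes, A. Roxin, D. Avitabile, and E. Montbrió, Phys. Rev. E **96**, 052407 (2017). The analogy between chimeras and neural bumps is noted in [13].

[15] L. Smirnov, G. Osipov, and A. Pikovsky, J. Phys. A **50**, 08LT01 (2017).

[16] N. I. Muskhelishvili, *Singular Integral Equations* (Noordhoff, 1953).

[17] S.-N. Chow, X.-B. Lin, and K. Lu, J. Differential Equations **94**, 266 (1991); P. W. Bates, K. Lu, and C. Zeng, Mem. Amer. Math. Soc. **135**, no. 645 (1998); J. Prüss, G. Simonett, and R. Zacher, J. Differential Equations **246**, 3902 (2009).

[18] B. Chen, J. R. Engelbrecht, and R. Mirollo, J. Phys. A **50**, 355101 (2017).

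[19] J. K. Hale, *Asymptotic Behavior of Dissipative Systems* (American Mathematical Society, 1988).

[20] S. Watanabe and S. H. Strogatz, Physica D **74**, 197 (1994).
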